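\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}

\title{\textsc{Reference-Dependent Random Attention:\\ A Short Proof of the Characterization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kovach and Suleymanov characterize stochastic choice when a status quo directs attention, both in general and for independent, Luce, and constant random attention. We give a short, self-contained proof of all four characterizations. It rests on one identity: the choice falls in a lower contour set exactly when the whole consideration set does. This identity replaces the separate inductions used for the three special models. In the hardest case, Luce attention, a formula with one large parameter replaces a recursive construction of the weights. We also correct the statement of the axiom for constant attention.
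\end{abstract}

\section{Introduction}

A tenant deciding whether to renew a lease is sure to think about her present apartment. Which other apartments she notices is partly a matter of chance, and the chances depend on where she lives now. \citet{KS}, henceforth KS, describe such behavior with the \textbf{Reference-Dependent Random Attention Model} (RD-RAM). A decision maker (DM) draws a random consideration set containing her reference alternative, and picks its best element according to a fixed preference.

The main result of KS is a characterization in four parts. Their Theorem~1 characterizes the RD-RAM and identifies the preference. Their Theorems~2--4, which take most of the work, add the axioms for Independent Random Attention (IRA), Luce Random Attention (LRA), and Constant Random Attention (CRA). These are reference-dependent versions of the models of \citet{MM}, \citet{BR}, and \citet{Aguiar}. We prove all four theorems, in both directions and with full support. We also prove their Proposition~1, that IRA is the intersection of LRA and CRA.\footnote{We keep the theorem and axiom numbers of the arXiv version of KS. Two axioms in that version need a qualification, without which the corresponding theorems are false. See Section~\ref{sec:reading}.}

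For the general model, both the axioms and the representation reduce to one statement: an available alternative is sometimes chosen if and only if it is at least as good as the reference. For the special models, we study the probability that the choice from a menu $S$ lies in a lower contour set $T$. This is also the probability that the consideration set is contained in $T$. Under LRA it is a ratio $W(T)/W(S)$, under CRA it depends only on $S\setminus T$, and under IRA it is a product over $S\setminus T$. The two invariance axioms of KS turn out to be exactly the first two properties, and together they give the third.

What remains is to find positive attention weights. The difficult case is LRA, where alternatives worse than the reference are never chosen but still affect choice. We deal with all of them at once by taking
\[
W(S)=\frac{K^{\text{number of alternatives in $S$ worse than the reference}}}{\text{probability of keeping the reference in $S$}}.
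\]
Every $K>0$ gives the right ratios. Each implied weight is a polynomial in $K$, and the remaining axiom makes its leading coefficient positive. So every large $K$ gives a representation.

Section~\ref{sec:model} sets up the models and Section~\ref{sec:char} states the axioms and theorems. Section~\ref{sec:disc} compares the argument with the original and credits earlier work. Complete proofs are in Appendix~\ref{sec:proofs}.

\section{Model}\label{sec:model}

\subsection{Reference-Dependent Random Attention}

Let $X$ be finite, and let $\X_r$ be the family of subsets of $X$ that contain $r$. We omit the braces around singletons in unions and differences. A \textbf{choice rule} $\{p_r\}_{r\in X}$ specifies a probability distribution $p_r(\cdot,S)$ on $S$ for each reference $r$ and menu $S\in\X_r$. We set $p_r(x,S)=0$ for $x\notin S$. An \textbf{attention rule} $\mu_r$ specifies, for each $S\in\X_r$, a probability distribution $\mu_r(\cdot,S)$ on the sets $D$ with $r\in D\subseteq S$. It has \emph{full support} if all these probabilities are positive. Given a linear order $\succeq$, we write $\max D$ for the best element of $D$.

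\begin{definition}
The pair $(\succeq,\mu_r)$ \emph{generates} $p_r$ if, for all $x\in S\in\X_r$,
\[
p_r(x,S)=\sum_{D:\ r\in D\subseteq S,\ \max D=x}\mu_r(D,S).
\]
A choice rule is an \emph{RD-RAM} if there are a linear order $\succeq$ and full-support attention rules $\{\mu_r\}_{r\in X}$ such that $(\succeq,\mu_r)$ generates $p_r$ for every $r$.
\end{definition}

For a function $\pi$ on $\X_r$, define its \emph{cumulative weight} by $W(S)=\sum_{D:\,r\in D\subseteq S}\pi(D)$.

\begin{definition}
An attention rule $\mu_r$ is
\begin{enumerate}
\item \emph{IRA} if there are numbers $\gamma(x)\in(0,1)$, $x\neq r$, with
\[
\mu_r(D,S)=\prod_{x\in D\setminus r}\gamma(x)\prod_{x\in S\setminus D}(1-\gamma(x));
\]
\item \emph{LRA} if $\mu_r(D,S)=\pi(D)/W(S)$ for a strictly positive probability distribution $\pi$ on $\X_r$;
\item \emph{CRA} if $\mu_r(D,S)=\sum_{D':\,D'\cap S=D}\pi(D')$ for a strictly positive probability distribution $\pi$ on $\X_r$.
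\end{enumerate}
An IRA, LRA, or CRA \emph{representation} is an RD-RAM representation in which every $\mu_r$ is of that type. The parameters $\gamma$ and $\pi$ may vary freely with $r$.
\end{definition}

\subsection{Relationship Between Models}

For $r\in T\subseteq S$, let $M(T,S)=\sum_{D:\,r\in D\subseteq T}\mu_r(D,S)$ be the probability that the DM considers nothing in $S\setminus T$. The definitions give
\begin{equation}\label{eq:M}
M(T,S)=
\begin{cases}
\prod_{x\in S\setminus T}(1-\gamma(x)) & \text{under IRA},\\[3pt]
W(T)/W(S) & \text{under LRA},\\[3pt]
W\big(X\setminus(S\setminus T)\big) & \text{under CRA}.
\end{cases}
\end{equation}
A ratio $W(T)/W(S)$ that depends only on $S\setminus T$ telescopes into a product. This is the reason for the following result.

\begin{proposition}[KS]\label{prop:int}
An attention rule is IRA if and only if it is both LRA and CRA.
\end{proposition}

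\section{Characterization}\label{sec:char}

The first three axioms restrict only which choice probabilities are positive.

\begin{axiom}[No-Cycle Condition, NCC]
There are no distinct $x_1,\dots,x_n$, $n\geq2$, and menus $S_i\in\X_{x_i}$ such that $p_{x_i}(x_{i+1},S_i)>0$ for all $i\leq n$, where $x_{n+1}=x_1$.
\end{axiom}

\begin{axiom}[Status Quo Asymmetry, SQA]
If $x,y\in S\cap T$ are distinct and $p_y(x,S)=0$, then $p_x(y,T)>0$.
\end{axiom}

\begin{axiom}[Nontrivial Reference Effect, NRE]
$p_r(r,S)>0$ whenever $r\in S$.
\end{axiom}

\begin{theorem}[KS]\label{thm:ram}
A choice rule is an RD-RAM if and only if it satisfies NCC, SQA, and NRE. All its representations have the same preference.
\end{theorem}

The proof shows that each side is equivalent to the existence of a linear order with
\begin{equation}\label{eq:support}
p_r(x,S)>0\iff x\succeq r\qquad\text{for all $S$ and all $r,x\in S$.}
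\end{equation}

For an RD-RAM with preference $\succeq$, write
\[
P_r=\{x:x\succ r\},\qquad q_r(S)=p_r(r,S),\qquad p_r(T,S)=\sum_{x\in T}p_r(x,S).
\]
For $x\in S$, let $S_x=\{y\in S:x\succeq y\}$. Given the reference $r$, a \textbf{cut} of $S$ is a set $S_x$ with $x\in S$ and $x\succeq r$. Every cut $T$ contains $r$ and satisfies $S\setminus T\subseteq P_r$.

\subsection{Independent Random Attention}

By \eqref{eq:support}, the next axiom concerns the deletion of an alternative $y$ with $x\succ y$, and the one after it concerns the deletion of $x=\max S$.

\begin{axiom}[Irrelevance of Dominated Alternatives, IDA]
Let $r,x,y\in S$ with $y\notin\{r,x\}$. If $p_y(x,T)>0$ for some $T$, then $p_r(x,S)=p_r(x,S\setminus y)$.
\end{axiom}

\begin{axiom}[Ratio Independence of Dominant Alternatives, RIDA]
Let $p_x(x,S)=1$ and $r,y,z\in S\setminus x$. If $p_r(y,S)$ and $p_r(z,S)$ are positive, then
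\[
\frac{p_r(y,S)}{p_r(z,S)}=\frac{p_r(y,S\setminus x)}{p_r(z,S\setminus x)}.
\]
\end{axiom}

\begin{theorem}[KS]\label{thm:ira}
An RD-RAM has an IRA representation if and only if it satisfies IDA and RIDA.
\end{theorem}

On cuts, RIDA says that $p_r(T,S)=q_r(S)/q_r(T)$, and IDA says that $p_r(T,S)=q_r(r\cup(S\setminus T))$; see Lemma~\ref{lem:axioms}. Equating the two expressions gives the product in \eqref{eq:M}.

\subsection{Luce Random Attention}

Call $\U=\{U_1,\dots,U_n\}$, $n\geq1$, \emph{admissible} for $(S,r)$ if each $U_i$ is a subset of $P_r$ that meets $S$. For a function $f$ on $\X_r$, let
\[
\Delta_\U f(S)=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}f(S\setminus U_I),
\qquad\text{where } U_I=\bigcup_{i\in I}U_i .
\]
This is the result of taking the differences $f(S)-f(S\setminus U_i)$ one after another. Let $O_r=1/q_r-1$ be the odds of leaving the reference.

\begin{axiom}[Decreasing Odds for the Reference Alternative, DORA]
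If $\U$ is admissible for $(S,r)$, then $\Delta_\U O_r(S)>0$.
\end{axiom}

\begin{theorem}[KS]\label{thm:lra}
An RD-RAM has an LRA representation if and only if it satisfies RIDA and DORA.
\end{theorem}

RIDA suggests the cumulative weight $W=1/q_r$. The following example shows why we multiply it by a power of $K$.

\begin{example}[The role of $K$]
Let $X=\{x,r,y\}$ with $x\succ r\succ y$, and suppose $q_r(\{r,x\})=1/2$ and $q_r(X)=3/4$. The function $W(S)=K^{|S\cap\{y\}|}/q_r(S)$ is the cumulative weight of
\[
\pi(\{r\})=1,\quad \pi(\{r,x\})=1,\quad \pi(\{r,y\})=K-1,\quad \pi(X)=\tfrac13K-1 .
\]
At $K=1$, one weight is zero and another is negative. All are positive once $K>3$. The leading coefficient $1/3$ of $\pi(X)$ is $O_r(X)-O_r(X\setminus x)$, one of the differences in DORA.
\end{example}

\subsection{Constant Random Attention}

For $q_r$, KS take each difference in the opposite direction, which accounts for the sign below. The disjointness requirement is ours; Section~\ref{sec:reading} shows that it cannot be omitted.

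\begin{axiom}[Decreasing Propensity of Choice for the Reference Alternative, DPCRA]
If $\U=\{U_1,\dots,U_n\}$ is admissible for $(S,r)$ and the sets $U_i\cap S$ are pairwise disjoint, then $(-1)^n\Delta_\U q_r(S)>0$.
\end{axiom}

\begin{theorem}[KS]\label{thm:cra}
An RD-RAM has a CRA representation if and only if it satisfies IDA and DPCRA.
\end{theorem}

A choice rule with both an LRA and a CRA representation therefore satisfies RIDA and IDA, and so has an IRA representation. Proposition~\ref{prop:int} gives the converse. This is Corollary~1 of KS.

\section{Discussion}\label{sec:disc}

\subsection{Comparison With the Original Proof}

\textbf{The General Model:} The original proof of Theorem~\ref{thm:ram} is already short, and the saving here is modest. KS define a relation from binary menus, check that it is complete, antisymmetric, and transitive, and then return to the axioms for larger menus. We take any order consistent with NCC and obtain \eqref{eq:support} for all menus together, using each axiom once.

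\textbf{The Special Models:} KS prove Theorems~\ref{thm:ira}--\ref{thm:cra} through nine lemmas. They verify each representation by its own induction on menu size, and use a fourth induction for Proposition~\ref{prop:int}. Here two short lemmas serve all three models, and each representation is verified by one displayed equation. One inclusion--exclusion identity gives the necessity of both DORA and DPCRA.

\textbf{The Luce Weights:} KS introduce an auxiliary set function for each menu in which the reference is best. They choose a sufficiently large constant for each such menu recursively, and then reassemble the pieces. With $\ell$ alternatives below the reference, this takes $2^\ell-1$ successive choices. We use one constant and one M\"obius inversion.

\subsection{The Statement of Two Axioms}\label{sec:reading}

As printed in KS, NCC does not require the $x_i$ to be distinct. A constant sequence would then contradict NRE, so we have stated the evidently intended condition.

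As printed, DPCRA allows overlapping sets. In that form no RD-RAM with three or more alternatives satisfies it. To see this, take $x\succ y\succ r$ and $S=\{x,y,r\}$. The family $\{\{x\}\}$ requires $q_r(S\setminus x)>q_r(S)$. The family $\{\{x\},\{x,y\}\}$ requires
\[
q_r(S)-q_r(S\setminus x)-q_r(\{r\})+q_r(\{r\})>0,
\]
which is the opposite inequality. CRA rules exist on every $X$, so the printed axiom is not necessary for CRA. We prove necessity for all disjoint families. Our sufficiency proof uses only families of singletons, so it covers the printed sufficiency statement too.

\subsection{Related Literature}

\textbf{Choice With Status Quo:} The theorems are those of KS, whose paper combines \citet{Kovach} and \citet{Suleymanov}. We have not consulted these two working papers, and we know of no later proof of the characterization. From KS we keep the equal splitting of probability in Theorem~\ref{thm:ram}, the use of binary menus to define $\gamma$, and the weights in Theorem~\ref{thm:cra}. The idea of making the undetermined Luce weights large is also theirs. What we add is the reduction of their axioms to identities on cuts and the one-parameter formula for the Luce weights.

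\textbf{Choice With Limited Attention:} Recovering attention weights from the probability of a default by M\"obius inversion goes back to \citet{BR} and \citet{Aguiar}, whose axioms are the models for DORA and DPCRA. When the reference is the worst alternative, our Luce weights reduce to those of Brady and Rehbeck. \citet{ABKK} treat the three attention models together through cumulative weights and default probabilities, and attribute the intersection result to \citet{Suleymanov}. In these papers the default is chosen only when nothing else is considered, so the problem solved by $K$ does not arise.

\textbf{Techniques:} Summing choice probabilities over contour sets is a familiar device in the study of random attention; see, for instance, \citet{CCMM} and \citet{CLS}. Extending an acyclic revealed relation to a linear order is standard as well. \citet{Bansal} uses it in a model with unobserved references.

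\appendix

\section{Proofs of Main Results}\label{sec:proofs}

We use M\"obius inversion \citep{Shafer}: for real functions $f,g$ on the subsets of a finite set,
\[
f(A)=\sum_{B\subseteq A}g(B)\ \text{ for all }A
\quad\iff\quad
g(A)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}f(B)\ \text{ for all }A .
\]
It applies to functions on $\X_r$ by identifying $S$ with $S\setminus r$. In particular, $M$ determines $\mu_r$.

\subsection{Proof of Proposition \ref{prop:int}}

If $\mu_r$ is IRA, take $\pi=\mu_r(\cdot,X)$. Then $W(S)=\prod_{x\notin S}(1-\gamma(x))$, so the three expressions in \eqref{eq:M} agree.

Conversely, let $\mu_r$ be LRA with cumulative weight $W$ and CRA with cumulative weight $W'$. For $x\neq r$, put $\gamma(x)=1-W'(X\setminus x)\in(0,1)$. By \eqref{eq:M}, $W(S\setminus x)/W(S)=1-\gamma(x)$ whenever $x\in S\setminus r$. Deleting the elements of $S\setminus T$ one at a time gives $M(T,S)=W(T)/W(S)=\prod_{x\in S\setminus T}(1-\gamma(x))$. \qed

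\subsection{Proof of Theorem \ref{thm:ram}}

\emph{A linear order belongs to a representation if and only if it satisfies \eqref{eq:support}.} The map $D\mapsto\max D$ sends $\{D:r\in D\subseteq S\}$ onto $\{x\in S:x\succeq r\}$, so full support gives \eqref{eq:support}. Conversely, under \eqref{eq:support}, splitting each $p_r(x,S)$ equally among the preimages of $x$ gives a full-support attention rule that generates $p_r$. Since \eqref{eq:support} determines $\succeq$, the preference is unique.

\emph{Such an order exists if and only if the axioms hold.} Under \eqref{eq:support}, NRE follows from reflexivity, SQA from completeness, and NCC from the acyclicity of $\succ$. Conversely, draw an arrow from $r$ to $x\neq r$ if $p_r(x,S)>0$ for some $S$. By NCC there is no cycle, so we can rank $X$ with every arrow pointing to a better alternative: put a vertex with no outgoing arrow first, delete it, and repeat. This gives ``$\Rightarrow$'' in \eqref{eq:support}. For ``$\Leftarrow$'', the case $x=r$ is NRE. If $x\succ r$, then $p_x(r,S)=0$ by ``$\Rightarrow$'', and SQA gives $p_r(x,S)>0$. \qed

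\subsection{Two Lemmas on Cuts}

From now on the choice rule is an RD-RAM with preference $\succeq$. Given $\succeq$, the remaining axioms and representations concern each reference separately. We therefore fix $r$ and drop it as a subscript. Let $L=\{y:r\succ y\}$. By \eqref{eq:support}, $q>0$, and for $x\in S$,
\begin{equation}\label{eq:diff}
p(x,S)=
\begin{cases}
p(S_x,S)-p(S_x\setminus x,S) & \text{if } x\succ r,\\
p(S_r,S) & \text{if } x=r,\\
0 & \text{if } r\succ x.
\end{cases}
\end{equation}
Only probabilities of cuts of $S$ appear on the right.

\begin{lemma}\label{lem:cuts}
The pair $(\succeq,\mu)$ generates $p$ if and only if $M(T,S)=p(T,S)$ for every $S\in\X_r$ and every cut $T$ of $S$.
\end{lemma}

\begin{proof}
If $T$ is a cut and $r\in D\subseteq S$, then $\max D\in T$ if and only if $D\subseteq T$. So the rule generated by $(\succeq,\mu)$ gives $T$ probability $M(T,S)$. That rule never selects an element of $L$. Hence, like $p$, it is determined by its values on cuts through \eqref{eq:diff}.
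\end{proof}

\begin{lemma}\label{lem:axioms}
Let $S$ range over $\X_r$ and $T$ over the cuts of $S$.
\begin{enumerate}
\item[(a)] RIDA implies $p(T,S)=q(S)/q(T)$. Conversely, RIDA holds if $p(T,S)=w(T)/w(S)$ for some positive function $w$.
\item[(b)] IDA implies $p(T,S)=q(r\cup(S\setminus T))$. Conversely, IDA holds if $p(T,S)$ depends only on $S\setminus T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Delete the elements of $S\setminus T$ from best to worst. RIDA gives $p(y,S)/q(S)=p(y,T)/q(T)$ for $y\in T\setminus L$, and both sides vanish for $y\in T\cap L$. Summing over $y\in T$ gives the formula.

For the converse, \eqref{eq:diff} shows that $w(S)p(y,S)$ depends on $S$ only through $S_y$. Deleting $x=\max S\neq r$ leaves $S_y$ unchanged for $y\neq x$. It therefore multiplies all the remaining probabilities by the same factor $w(S)/w(S\setminus x)$.

(b) Delete the elements of $T\setminus r$. IDA gives $p(x,S)=p(x,r\cup(S\setminus T))$ for $x\in S\setminus T$. Summing over these $x$ and subtracting from one gives the formula.

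For the converse, \eqref{eq:diff} shows that $p(x,S)$ depends on $S$ only through $S\setminus S_x$. Deleting an alternative worse than $x$ leaves this set unchanged.
\end{proof}

By \eqref{eq:M} and the two lemmas, \emph{LRA implies RIDA, and CRA implies IDA}.

\subsection{Proof of Theorem \ref{thm:ira}}

An IRA rule is both LRA and CRA, so both axioms are necessary.

For sufficiency, set $\gamma(x)=1-q(\{r,x\})$ for $x\in P$ and $\gamma(x)=1/2$ for $x\in L$. These numbers lie in $(0,1)$ by \eqref{eq:support}. If $x=\max S\neq r$, the two formulas of Lemma~\ref{lem:axioms} for the cut $S\setminus x$ give $q(S)/q(S\setminus x)=1-\gamma(x)$. For any cut $T$, deleting the elements of $S\setminus T$ from best to worst now gives
\[
p(T,S)=\frac{q(S)}{q(T)}=\prod_{x\in S\setminus T}(1-\gamma(x)).
\]
By \eqref{eq:M} and Lemma~\ref{lem:cuts}, the IRA rule given by $\gamma$ generates $p$. \qed

\subsection{Proof of Theorem \ref{thm:lra}}

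\subsubsection{Necessity}

Only DORA remains. Let $W$ be the cumulative weight of any strictly positive $\pi$, and let $\U$ be admissible for $(S,r)$. By inclusion--exclusion,
\begin{equation}\label{eq:IE}
\Delta_\U W(S)=\sum_{\substack{D:\ r\in D\subseteq S,\\ D\text{ meets every }U_i}}\pi(D)\ \geq\ \pi(S)>0 .
\end{equation}
Under LRA, Lemma~\ref{lem:cuts} for the cut $S_r=S\setminus P$ gives $O(S)=W(S)/W(S\setminus P)-1$. Deleting elements of $P$ does not change the denominator, and $\Delta_\U$ sends constants to zero. Hence $\Delta_\U O(S)=\Delta_\U W(S)/W(S\setminus P)>0$.

\subsubsection{Sufficiency}

For $K>0$, put $W(S)=K^{|S\cap L|}/q(S)$. By M\"obius inversion, $W$ is the cumulative weight of
\[
\pi(D)=\sum_{A\subseteq D\setminus r}(-1)^{|A|}\,\frac{K^{|(D\setminus A)\cap L|}}{q(D\setminus A)} .
\]
This is a polynomial in $K$. Its highest power, $K^{|D\cap L|}$, has coefficient
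\[
\sum_{A\subseteq D\cap P}\frac{(-1)^{|A|}}{q(D\setminus A)} .
\]
If $D\cap P=\emptyset$, the coefficient is $1/q(D)>0$. Otherwise it is $\Delta_\U O(D)$ for $\U=\{\{x\}:x\in D\cap P\}$, which is positive by DORA. There are finitely many sets $D$, so we can fix $K$ large enough that every $\pi(D)$ is positive.

A cut $T$ of $S$ has $T\cap L=S\cap L$. Lemma~\ref{lem:axioms}(a) therefore gives
\[
\frac{W(T)}{W(S)}=\frac{q(S)}{q(T)}=p(T,S).
\]
By \eqref{eq:M} and Lemma~\ref{lem:cuts}, the LRA rule given by $\pi/W(X)$ generates $p$. \qed

\subsection{Proof of Theorem \ref{thm:cra}}

\subsubsection{Necessity}

Only DPCRA remains. Under CRA, Lemma~\ref{lem:cuts} for the cut $S\setminus P$ gives $q(S)=W(X\setminus(S\cap P))$. Let $\U$ be as in the axiom. Replacing $U_i$ by $U_i\cap S$, we may assume that the $U_i$ are disjoint nonempty subsets of $S\cap P$. Put $Z=(X\setminus(S\cap P))\cup U_1\cup\dots\cup U_n$. Disjointness gives $q(S\setminus U_I)=W(Z\setminus U_J)$, where $J=\{1,\dots,n\}\setminus I$. Hence $(-1)^n\Delta_\U q(S)=\Delta_\U W(Z)$, which is positive by \eqref{eq:IE}.

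\subsubsection{Sufficiency}

For $A\subseteq P$, put
\[
m(A)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\,q\big(r\cup(P\setminus B)\big).
\]
Then $m(\emptyset)=q(r\cup P)>0$. For $A\neq\emptyset$, we have $m(A)=(-1)^{|A|}\Delta_\U q(r\cup P)$ with $\U=\{\{x\}:x\in A\}$, which is positive by DPCRA.

Let $\pi(D)=2^{-|L|}m(D\cap P)>0$ for $D\in\X_r$. For every $E\subseteq P$, M\"obius inversion gives
\[
W(X\setminus E)=\sum_{A\subseteq P\setminus E}m(A)=q(r\cup E).
\]
Taking $E=\emptyset$ shows that $\pi$ sums to one. Taking $E=S\setminus T$ for a cut $T$, the right side is $p(T,S)$ by Lemma~\ref{lem:axioms}(b). By \eqref{eq:M} and Lemma~\ref{lem:cuts}, the CRA rule given by $\pi$ generates $p$. \qed

\end{document}
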